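\documentclass[a4paper,twocolumn,amsmath,amssymb,aps,nofootinbib,10pt]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Resolving Photon Numbers of Extended Wave Packets Using Three Time Tags of a Single Superconducting Nanowire Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single superconducting nanowire can count photons through the timing of its electrical pulse, but the count is blurred when the photons do not act at the same instant. Here, we prove that three threshold crossings of the rising edge remove this blur in the standard lumped electrothermal model. They determine the number of resistive domains exactly, without a trigger, whenever the domains form before the first crossing. For a spread $\sigma$ of formation times, a rise time $\tau$, and negligible tagging noise, the largest resolvable photon number scales as $\tau/\sigma$ with one tag and as $(\tau/\sigma)^{4/3}$ with two. Three tags reach $(\tau/\sigma)^2$ up to logarithms, and no analysis of the complete waveform can exceed this order. We also quantify the effect of tagging noise. All results are analytical.
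\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many protocols in photonic quantum technology need to know how many photons a light pulse contains \cite{kok}. Photon number resolution (PNR) is available from transition-edge sensors \cite{lita}, which recover slowly, and from multiplexed superconducting nanowire single-photon detectors (SNSPDs) \cite{cheng,macroscopic}, which need many pixels or time bins.

A single SNSPD also carries photon-number information \cite{cahall,endo}. Each detected photon creates a resistive domain, and $n$ simultaneous domains shorten the rising edge by a factor of about $\sqrt n$ \cite{nicolich}. Sauer \emph{et al.}~\cite{sauer} resolved up to five photons in $0.3$~ps pulses by time-tagging the rising and the falling edge against a laser trigger, and they suggested that more than two threshold levels might do better. Other readouts use the slope or the rise time \cite{sempere,kong}, which need no trigger and have reached ten photons with a large-inductance microstrip \cite{kong}, or principal components of the waveform \cite{pca,kuijf}.

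These methods work best when the domains form almost simultaneously. The duration of the wave packet and the random latency of each detection broaden the photon-number clusters \cite{sidorova,practical}. Incomplete recovery from the previous pulse displaces them, which is presently corrected using the detection history \cite{mueller,picoquant}. Recent work on long optical pulses \cite{lee} and on event-based assignment \cite{grotowski} uses multi-element detectors. To our knowledge, it has not been established how many photons a single wire can resolve when the domains form at different times, or how many time tags this takes.

In this work, we answer both questions within the electrothermal model of Refs.~\cite{kerman,nicolich}. The main observation is that the logarithm of the current moves like a particle driven by a force proportional to the number of domains. Once all domains exist, their history affects only the time and the velocity with which the particle passes the first threshold. Three light barriers measure a force without knowledge of either, and we show that three voltage thresholds do the same for the nonlinear detector dynamics. Sampling a pulse at several thresholds is an established technique for scintillation detectors \cite{xie}. Our contribution is the exact cancellation in a nanowire, together with matching limits for competing readouts. In particular, the third tag raises the scaling exponent of the resolvable photon number from $4/3$ to the optimal value $2$.

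Section~\ref{sec:three} introduces the readout. Section~\ref{sec:optimal} compares it with arbitrary processing of the complete waveform, and Section~\ref{sec:scaling} derives the resolvable photon number for one, two, and three tags. Section~\ref{sec:conclusion} discusses the limits of the model.

\section{Results}

\subsection{PNR using three time tags}
\label{sec:three}

\subsubsection*{Setup}

A wire of inductance $L$ is biased with a current $I_b$ and connected to a load $R_L$. If $I$ is the current in the wire, the output is $V=R_L(I_b-I)$. The total resistance $R$ of the $n(t)$ domains obeys \cite{kerman,nicolich}
\begin{equation}
L\dot I=R_L(I_b-I)-RI,\qquad \dot R=n(t)\,g(I).
\label{eq:model}
\end{equation}
The domains are assumed not to merge. The growth rate $g$ is proportional to the velocity of a domain wall, whose usual form is
\begin{equation}
g(I)\propto\frac{I^2-2I_r^2}{\sqrt{I^2-I_r^2}}
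\label{eq:wall}
\end{equation}
with a device constant $I_r$. Unless we refer to Eq.~\eqref{eq:wall}, we only use that $g$ is smooth and positive above some current $I_s<I_b$.

We introduce $u=\ln(I_b/I)$, the recovery rate $\gamma=R_L/L$, the rise-time scale $\tau=\sqrt{L/g(I_b)}$, and $a(u)=g(I_be^{-u})/g(I_b)$. Then $\dot u=R/L-\gamma(e^u-1)$, and
\begin{equation}
\ddot u=\frac{n(t)}{\tau^2}\,a(u)-\gamma e^u\dot u .
\label{eq:newton}
\end{equation}
Here $a(0)=1$, and $a>0$ below $u_s=\ln(I_b/I_s)$. Once a domain exists and $\dot u>0$, the edge keeps rising below $u_s$, because $\dot u=0$ would imply $\ddot u>0$. It reaches every level below $u_s$, since otherwise $R$, and with it $\dot u$, would grow without bound.

A threshold on $V$ is a threshold on $u$. We fix three levels $0<u_1<u_2<u_3<u_s$, record their crossing times $t_1,t_2,t_3$, and keep only
\begin{equation}
D_1=t_2-t_1,\qquad D_2=t_3-t_2 .
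\end{equation}

\subsubsection*{Results and Discussion}

\begin{theorem}
\label{thm:exact}
Among all pulses for which $\dot u>0$ and the number of domains is constant between $t_1$ and $t_3$, the pair $(D_1,D_2)$ determines that number uniquely. This remains true if Eq.~\eqref{eq:newton} is replaced by $\ddot u=G_n(u,\dot u)$, with any continuous $G_n$ that increases strictly with $n$.
\end{theorem}

\begin{proof}
We use a comparison argument of Sturm type. Suppose that pulses with $n<\tilde n$ domains give the same pair. Write their velocities $\dot u$ as functions $p(u)$ and $\tilde p(u)$, so that
\begin{equation}
\frac{dp}{du}=\frac{G_n(u,p)}{p},\qquad D_k=\int_{u_k}^{u_{k+1}}\frac{du}{p(u)} .
\end{equation}
Equality of the two integrals forces $\tilde p-p$ to vanish somewhere in $(u_1,u_2)$ and somewhere in $(u_2,u_3)$. At every zero, its derivative is $[G_{\tilde n}(u,p)-G_n(u,p)]/p>0$. A function that crosses zero only upwards has at most one zero on an interval. This is a contradiction.
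\end{proof}

The theorem places no condition on the pulse before $t_1$. The result is therefore independent of the arrival times and latencies of the photons, of the initial sizes of the domains, and of any delay common to the three tags. It is also independent of the previous pulse, as long as the output has fallen below the first threshold. The general form covers any growth law $\dot R=g_n(I,R)$ that increases strictly with $n$, so it does not rely on the $\sqrt n$ law.

Low-pass filtering can be compensated by additional tags. Suppose that the tagger sees a signal $Y$ with $\prod_{i=1}^m(1+\theta_i\,d/dt)Y=V$ and $\theta_i>0$. Then $m+3$ tags suffice, provided that between the first and the last tag $u$ rises, $u<u_s$, and $n$ is constant. Indeed, align two pulses that have equal tag differences. Then $Y-\tilde Y$ has $m+3$ zeros. Since $(1+\theta\,d/dt)Y=\theta e^{-t/\theta}\,d(e^{t/\theta}Y)/dt$, Rolle's theorem shows that each factor removes at most one zero. Thus $V=\tilde V$ at three times, and Theorem~\ref{thm:exact} applies to the levels reached at those times.

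To decode an event, we solve Eq.~\eqref{eq:newton} for the initial slope and the real number $\hat n$ that reproduce $(D_1,D_2)$, and then round $\hat n$. The proof above does not use that $n$ is an integer, so $\hat n$ is unique. The result can be stored in a two-dimensional lookup table. The single-photon pulse suffices for calibration: its decay gives $\gamma$, and its rising edge gives $a(u)/\tau^2=\ddot u+\gamma e^u\dot u$.

To describe timing errors, we use the scaled quantities
\begin{equation}
s=\frac{\sqrt n\,t}{\tau},\qquad \beta=\frac{\gamma\tau}{\sqrt n},\qquad E=\frac12\Big(\frac{du}{ds}\Big)^2 .
\label{eq:scaled}
\end{equation}
From now on, $\gamma\tau\le\Gamma$ for a fixed constant $\Gamma$.

\begin{proposition}
\label{prop:noise}
Under the conditions of Theorem~\ref{thm:exact} for Eq.~\eqref{eq:newton}, let $E_1=E(u_1)$ lie in a fixed compact subset of $(0,\infty)$. There is a constant $C$, independent of $n$, such that tag errors $\delta t_k$ give
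\begin{equation}
|\hat n-n|\le C\,n^{3/2}\max_k|\delta t_k|/\tau
\label{eq:noise}
\end{equation}
whenever the right-hand side is at most $1/2$.
\end{proposition}

\begin{proof}
For a trial number $\hat n=\lambda n$, the scaled passage times $\Theta_k=\sqrt nD_k/\tau$ follow from
\begin{equation}
\frac{dE}{du}=\lambda a-\beta e^u\sqrt{2E},\qquad
\Theta_k=\int_{u_k}^{u_{k+1}}\!\frac{du}{\sqrt{2E}} .
\label{eq:energy}
\end{equation}
Differentiation gives $\partial E/\partial E_1=X$ and $\partial E/\partial\lambda=XZ$, where
\[
X=\exp\Big(-\!\int_{u_1}^u\frac{\beta e^{u}\,du}{\sqrt{2E}}\Big),\qquad Z=\int_{u_1}^u\frac{a\,du}{X}.
\]
Hence $\partial\Theta_k/\partial E_1<0$. The ratio of $\partial\Theta_k/\partial\lambda$ to $\partial\Theta_k/\partial E_1$ is the mean of $Z$ over $(u_k,u_{k+1})$ with the positive weight $X(2E)^{-3/2}$. Since $Z$ increases strictly, the two ratios differ. The map $(E_1,\lambda)\mapsto(\Theta_1,\Theta_2)$ therefore has a nonsingular Jacobian. The inverse function theorem at $\lambda=1$, applied uniformly on the compact set of $(E_1,\beta)$, gives $|\lambda-1|\le C'\max_k|\delta\Theta_k|$ for sufficiently small $\delta\Theta_k$. This yields Eq.~\eqref{eq:noise} for large enough $C$.
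\end{proof}

A solvable case shows the size of the constant. For $I\gg I_r$, Eq.~\eqref{eq:wall} gives $a=e^{-u}$. If we also neglect $\gamma$ during the rise, the current after the last domain has formed is
\begin{equation}
I=AI_b\sech^2\!\Big(\sqrt{nA/2}\;\frac{t-t_0}{\tau}\Big).
\end{equation}
The entire history is contained in the two constants $t_0$ and $A$. A threshold $V_k=y_k^2R_LI_b$ is crossed at
\begin{equation}
t_k=t_0+\tau\sqrt{\frac{2}{nA}}\,\artanh\sqrt{1-\frac{1-y_k^2}{A}} .
\label{eq:example}
\end{equation}
Take $y_k=1/3,\,3/5,\,4/5$. If the current has recovered only to $A=0.94$, a rise-time measurement of $t_3-t_1$ calibrated at $A=1$ reads five photons as $3.9$. The three tags return exactly five. The price is a greater sensitivity to noise. Linearizing Eq.~\eqref{eq:example} at $A=1$ and eliminating $\delta t_0$ and $\delta A$ gives
\begin{equation}
\delta\hat n\approx\frac{n^{3/2}}{\tau}\,(-2.93\,\delta t_1+8.93\,\delta t_2-6.00\,\delta t_3).
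\label{eq:weights}
\end{equation}
Independent tag errors with standard deviation $\sigma_e$ thus produce a spread of about $11\,n^{3/2}\sigma_e/\tau$.

\subsection{Comparison with readouts using the complete waveform}
\label{sec:optimal}

\subsubsection*{Setup}

A photon that arrives late meets a reduced current and may create no domain. A recording of the complete waveform reveals when each domain formed, and one could try to infer the number of missed photons from these times. We now bound the possible gain.

Each of $n$ photons carries an independent, identically distributed random label. The label comprises its arrival time, its absorption site, and all microscopic fluctuations. This describes, for example, $n$ photons in one temporal mode of arbitrary shape. Whether and when a photon creates a domain may depend in any way on its label and on the past current. Photons that create no domain do not affect the pulse.

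We assume a cutoff level $u_d\in(0,u_s)$: after $u$ has reached $u_d$, the wire is blind for the rest of the pulse. A \emph{readout} is any rule, possibly randomized, that assigns a photon number to one pulse. It may use the noiseless waveform, a perfect trigger, and the distribution of the labels. We write $P_n$ for its error probability on $n$ photons, and $Q_n$ for the probability that fewer than $n$ domains form.

\subsubsection*{Results and Discussion}

\begin{theorem}
\label{thm:optimal}
Three noiseless tags with $u_1\ge u_d$ have error probability $Q_n$. For every readout and every $n\ge1$,
\begin{equation}
Q_n\le P_n+\frac{P_{n-1}+P_{n+1}}{\sqrt2}.
\label{eq:optimal}
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:exact}. For the second, we give the readout the labels of all $\nu$ photons that created a domain. This record determines the waveform. Let $q$ be the probability that a fresh label would create no domain on that waveform.

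By causality, adding or removing such a silent photon leaves the record unchanged. Thus $n$ photons produce a given record exactly when $\nu$ of them carry its labels and the other $n-\nu$ are silent. With respect to a measure that does not depend on $n$, the record has the density
\begin{equation}
\mathcal L_n=\binom n\nu q^{\,n-\nu}.
\end{equation}
For $\nu<n$ and $q>0$,
\begin{equation}
\frac{\mathcal L_{n-1}\mathcal L_{n+1}}{\mathcal L_n^2}
=\frac{n+1}{n}\,\frac{n-\nu}{n-\nu+1}\ge\frac12 .
\end{equation}
The inequality of arithmetic and geometric means gives $\mathcal L_{n-1}+\mathcal L_{n+1}\ge\sqrt2\,\mathcal L_n$, which also holds for $q=0$. Let $\chi$ be the probability that the readout announces $n$ on a given record. Then
\[
Q_n\le\int(1-\chi)\mathcal L_n+\frac1{\sqrt2}\int\chi\,(\mathcal L_{n-1}+\mathcal L_{n+1}).
\]
The first integral is $P_n$. The second is at most $P_{n-1}+P_{n+1}$.
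\end{proof}

Suppose that any method, such as template matching or a neural network, resolves up to $N$ photons with error at most $\delta$. Then three noiseless tags resolve up to $N-1$ photons with error at most $(1+\sqrt2)\delta$. This holds for every wave packet, and the three-tag decoder does not need to know its shape.

\subsection{Resolvable photon number using one, two, or three tags}
\label{sec:scaling}

\subsubsection*{Setup}

We now specialize to a fully recovered wire obeying Eq.~\eqref{eq:newton}. Photon $j$ creates a domain of zero initial resistance at time $\sigma\xi_j$, unless $u$ has already reached $u_d$. The spread $\sigma$ includes the duration of the wave packet and the latency. The $\xi_j$ are independent, with zero mean, unit variance, and a positive, continuously differentiable density $f$. We assume that $\int e^{c|\xi|}f\,d\xi$ is finite for some $c>0$, and that $\int(1+\xi^2)f'^2/f\,d\xi$ is finite. Examples are the Gaussian and the exponentially modified Gaussian used in Refs.~\cite{sidorova,practical}.

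The tags are taken at $K$ fixed levels in $(0,u_s)$, on either side of $u_d$. They are measured against a perfect trigger and have independent Gaussian errors with standard deviation $\sigma_e\ge0$. We set
\begin{equation}
\eps=\sigma/\tau,\qquad \eta=\sigma_e/\tau .
\end{equation}
For a fixed tolerance $0<\delta\le0.4$, let $N_K$ be the largest $N$ for which some decision rule based on the $K$ tags has $P_n\le\delta$ for all $n\le N$. Let $N_\infty$ be the same quantity for the noiseless waveform.

To include the falling edge used in Ref.~\cite{sauer}, we need a rule for the turn-off. The wall velocity in Eq.~\eqref{eq:wall} tends to $-\infty$ at $I_r$. We therefore let all domains vanish when $I$ reaches $I_r$, after which $V$ decays at the rate $\gamma>0$. For statements about the falling edge, and only for those, we assume this rule, Eq.~\eqref{eq:wall}, and $I_b\ge2.6\,I_r$.

\subsubsection*{Results and Discussion}

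\begin{theorem}
\label{thm:scaling}
As $\eps,\eta\to0$,
\begin{align}
N_1&\asymp\min\{\eps^{-1},\ \eta^{-2/3}\},\\
N_2&\asymp\min\{\eps^{-4/3},\ \eta^{-2/3}\},\\
N_3&\gtrsim\min\{[\eps\ln(1/\eps)]^{-2},\ \eta^{-2/3}\},\\
N_\infty&\lesssim\eps^{-2}.
\end{align}
The upper bound on $N_2$ also holds for one rising and one falling tag. The lower bounds on $N_2$ and $N_3$ need no trigger.
\end{theorem}

The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote upper, lower, and two-sided bounds up to constants that depend only on $a$, $\Gamma$, $f$, $\delta$, and the levels. The upper bounds apply to decision regions of any shape, so better clustering of a two-dimensional timing histogram cannot change the exponent $4/3$.

The origin of the exponents is easiest to see for $a=1$ and $\gamma=0$, where
\begin{equation}
t_k=\bar t+\sqrt{2u_k\tau^2/n-\Sigma^2}.
\end{equation}
Here $\bar t$ and $\Sigma^2$ are the sample mean and variance of the formation times. Neighboring photon numbers are separated by about $\tau n^{-3/2}$. One tag is limited by the fluctuation $\sigma/\sqrt n$ of the mean. Two tags cancel the mean, but the fluctuation of the variance still moves their difference by about $\sigma^2/\tau$. Three tags cancel both. They fail only when the $n$-photon rise time $\tau/\sqrt n$ approaches the duration of the wave packet.

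For fixed $g$ and $R_L$, the recovery time $L/R_L$ is proportional to $\tau^2$. At a given $\sigma$ and with negligible tagging noise, resolving $N$ photons thus takes a recovery time proportional to $N^2$ with one tag and to $N^{3/2}$ with two. With three tags, $N\ln^2N$ suffices.

\subsubsection*{Derivation}

We first determine how the tags depend on the individual photons. In the units of Eq.~\eqref{eq:scaled}, with a scaled resistance $r$, the dynamics is
\begin{equation}
\frac{du}{ds}=r-\beta(e^u-1),\qquad \frac{dr}{ds}=F(s)\,a(u),
\label{eq:system}
\end{equation}
starting from $u=r=0$. The step function $F$ jumps by $\mu_j=1/n$ at $z_j=h\xi_j$, where $h=\eps\sqrt n$. We describe $n+1$ photons in the same units by one more jump of size $1/n$. To interpolate, we allow arbitrary $\mu_j\ge0$ with $\lambda=\sum_j\mu_j\in[1,2]$. Let $s_k$ be the time at which $u$ reaches $u_k$. The positive constants $c$ and $C$ may change from line to line.

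\begin{lemma}
\label{lem:response}
There is a $\zeta_0>0$ such that the following holds whenever all $|z_j|\le\zeta\le\zeta_0$.

(a) All domains form before $u$ reaches $\min(u_1,u_d)$, and $E(u_1)$ lies in a fixed compact subset of $(0,\infty)$.

(b) The derivatives of $s_1$ and of $s_2-s_1$ with respect to $\mu_j$ lie in $[-C,-c]$.

(c) We have $\partial s_k/\partial z_j=\mu_jw_k(z_j)$, with functions $|w_k|\le C$ on $[-\zeta,\zeta]$ that depend on the pulse. Their difference $w=w_2-w_1$ satisfies
\begin{equation}
\sum_j\mu_jw(z_j)=0,\qquad w'=\kappa(\lambda,\beta)+O(\zeta),
\label{eq:w}
\end{equation}
where $\kappa$ is continuous and positive.

For small $\beta$, the same holds if the second tag is on the falling edge, with $[-C,C]$ in (b).
\end{lemma}

\begin{proof}
On $[-\zeta,\zeta]$, the state $(u,r)$ and its derivatives with respect to $\mu_j$ are $O(\zeta)$ by Gr\"onwall's inequality. Let $T_k(u,r;\lambda,\beta)$ be the time needed to reach $u_k$ from the state $(u,r)$ under the constant force $F=\lambda$. The trajectory from $(0,0)$ crosses $u_k$ with positive velocity. Hence $T_k$ and the crossing velocity are smooth near $(0,0)$, uniformly in $(\lambda,\beta)\in[1,2]\times[0,\Gamma]$. This proves (a), and
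\begin{equation}
s_k=\zeta+T_k\big(u(\zeta),r(\zeta);\lambda,\beta\big).
\label{eq:sk}
\end{equation}

It follows that $\partial s_k/\partial\mu_j=\partial_\lambda T_k(0,0)+O(\zeta)$. On the trajectory from rest, $E/\lambda$ obeys the first part of Eq.~\eqref{eq:energy} with unit force and friction $\beta/\sqrt\lambda$. By comparison of solutions, $E/\lambda$ is nondecreasing in $\lambda$. Therefore $\sqrt\lambda\,T$ is nonincreasing for both $T=T_1$ and $T=T_2-T_1$. This means $\partial_\lambda T\le-T/(2\lambda)$, which proves (b).

For (c), let $U_k(s)$ and $H_k(s)$ be the derivatives of $-s_k$ with respect to $u$ and $r$ at time $s$. They obey the adjoint equations of Eq.~\eqref{eq:system},
\[
H_k'=-U_k,\qquad U_k'=\beta e^uU_k-Fa'(u)H_k .
\]
Their values at $s=\zeta$ follow from Eq.~\eqref{eq:sk}. Thus they are bounded on $[-\zeta,\zeta]$, and $U_k=-\partial_uT_k(0,0)+O(\zeta)$ there. Delaying photon $j$ by $dz$ lowers $r$ by $\mu_ja(u(z_j))\,dz$, so $w_k=H_k\,a(u)$. Delaying all photons together delays both tags equally, which gives the first part of Eq.~\eqref{eq:w}. Since $du/ds=O(\zeta)$ and $a(u)=1+O(\zeta)$, the second part holds with $\kappa=\partial_u(T_2-T_1)(0,0)$.

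To find the sign, write $\kappa=(\partial\Theta_1/\partial E_1)(\partial E_1/\partial u)$. The first factor is negative, as in Proposition~\ref{prop:noise}. The second is nonzero, because the flow maps the transversal $r=0$ to the transversal $u=u_1$ by a local diffeomorphism. It equals $-\lambda$ at $\beta=0$, so it is negative throughout by continuity. Hence $\kappa>0$.

A falling tag equals the crossing time of $u_r=\ln(I_b/I_r)$ plus a fixed delay, which we subtract. For Eq.~\eqref{eq:wall}, the function $W(u)=\int_0^ua\,du$ is continuous up to $u_r$, and it first rises and then falls. With $b=(I_b^2/I_r^2-1)^{1/2}\ge2.4$, direct integration gives $W(u_r)\propto b-2\arctan b>0$. For small $\beta$ and $\zeta$, the energy $E=\lambda W+O(\beta+\zeta)$ is therefore bounded away from zero on $[u_1,u_r]$. No domain vanishes before $u_r$. Indeed, domains shrink only beyond $u_s$, and each scaled size $\int_{z_j}^sa\,ds$ differs from $r/\lambda\ge\sqrt{2E}/\lambda$ by $O(\zeta)$. Finally, the equation for $E-\lambda W$ is continuous in $u$ and smooth in the unknown and the parameters. The passage time to $u_r$ is thus smooth in $(E_1,\lambda,\beta)$, and the arguments above apply with $u_2=u_r$, except for the sign in (b).
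\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Choose $\Lambda=C\ln(1/\eps)$ such that $\Pr(|\xi|>\Lambda)\le\eps^3$. For $O(\eps^{-2})$ photons, all $|\xi_j|\le\Lambda$ with probability $1-o(1)$. On this event, Lemma~\ref{lem:response} applies with $\zeta=h\Lambda$ for all $n\le\zeta_0^2/(\eps\Lambda)^2$.

\emph{Lower bounds.} The bound on $N_3$ follows from part (a) and Proposition~\ref{prop:noise}. For $n\le c\eta^{-2/3}$, the right-hand side of Eq.~\eqref{eq:noise} is below $1/2$ with probability at least $1-\delta/2$.

For one and two tags, we use $S_1=s_1$ and $S_2=s_2-s_1$. We condition on $|\xi_j|\le\Lambda$, which keeps the $\xi_j$ independent with bounded moments. By (b), the means of $S_K$ for $n$ and $n+1$ photons differ by at least $c/n$. In physical units, the means thus decrease with gaps of at least $c\tau n^{-3/2}$. By (c),
\[
\Big|\frac{\partial S_1}{\partial\xi_j}\Big|\le\frac{Ch}{n},\qquad
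\Big|\frac{\partial S_2}{\partial\xi_j}\Big|\le\frac{Ch^2}{n}\Big(|\xi_j|+\frac1n\sum_i|\xi_i|\Big).
\]
The Efron--Stein inequality \cite{blm} states that $\operatorname{Var}S\le\frac12\sum_j\langle(S-S^{(j)})^2\rangle$, where $S^{(j)}$ is obtained by resampling $\xi_j$. It gives $\operatorname{Var}S_1\le Ch^2/n$ and $\operatorname{Var}S_2\le Ch^4/n$. Tagging noise adds at most $2n\eta^2$. By Chebyshev's inequality, choosing the nearest mean fails with probability at most $C(\eps^2n^2+\eta^2n^3)+o(1)$ for one tag and $C(\eps^4+\eta^2)n^3+o(1)$ for two. This proves both lower bounds.

\emph{Upper bounds from the arrival times.} We use Le Cam's two-point method and show that $n$ and $n+1$ photons give almost the same distribution of tags. We may set $\eta=0$, since a readout could add the noise itself. For two tags, take $n=\lceil M\eps^{-4/3}\rceil$ with a large fixed $M$. Then $h\Lambda\to0$ and $\beta\to0$. The constants $C$ below do not depend on $M$.

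Draw $n+1$ photons and omit the last one to describe $n$ photons. Write $\xi_j=x+e^y\omega_j$ with $\sum_j\omega_j=0$ and $\sum_j\omega_j^2=n+1$. These coordinates have the density
\[
\rho(x,y,\omega)\propto e^{ny}\prod_{j=1}^{n+1}f(x+e^y\omega_j).
\]
With $\phi_j=f'(\xi_j)/f(\xi_j)$, we find
\begin{align*}
\partial_x\ln\rho&=\textstyle\sum_j\phi_j,\\
\partial_y\ln\rho&=\textstyle\sum_j(1+\xi_j\phi_j)-1-x\sum_j\phi_j .
\end{align*}
Both $\phi_j$ and $1+\xi_j\phi_j$ have zero mean and finite variance, and $\langle x^2\rangle=1/(n+1)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|\partial_x\rho\|_1+\|\partial_y\rho\|_1\le C\sqrt n .
\label{eq:score}
\end{equation}
The set $\mathcal G=\{|y|\le1,\ \max_j|\omega_j|\le6\Lambda\}$ has probability $1-o(1)$.

By translation invariance, the tags for $m\in\{n,n+1\}$ photons have the form
\[
s_1=hx+b_m(y,\omega),\qquad s_2-s_1=d_m(y,\omega).
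\]
We apply the lemma at $x=0$, for $|y|\le2$ and $\max_j|\omega_j|\le6\Lambda$. Parts (b) and (c) give
\begin{equation}
|b_{n+1}-b_n|+|d_{n+1}-d_n|\le\frac Cn,\quad |\partial_yb_m|\le Ch .
\label{eq:close}
\end{equation}
From $\partial_yd_m=\sum_j\mu_jz_jw(z_j)$ and Eq.~\eqref{eq:w}, we obtain
\begin{align}
\partial_yd_m&=\frac1{2\lambda}\sum_{i,j}\mu_i\mu_j(z_i-z_j)\,[w(z_i)-w(z_j)]\nonumber\\
&=[\kappa(1,0)+o(1)]\,h^2e^{2y}
\label{eq:dilation}
\end{align}
uniformly. Here we used that omitting one $\omega_j$ changes the sample variance by $O(\Lambda^2/n)=o(1)$.

For each point of $\mathcal G$, Eqs.~\eqref{eq:close} and \eqref{eq:dilation} give a unique $y^*\in[-2,2]$ with $d_n(y^*,\omega)=d_{n+1}(y,\omega)$. We set $x^*=x+[b_{n+1}(y,\omega)-b_n(y^*,\omega)]/h$. Both displacements are at most $\Delta=C/(nh^2)=o(1)$. The map $\Psi:(x,y,\omega)\mapsto(x^*,y^*,\omega)$ is injective. By Eq.~\eqref{eq:dilation}, its Jacobian is $\partial y^*/\partial y=1+o(1)$.

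By construction, $n+1$ photons at a point of $\mathcal G$ give exactly the same tags as $n$ photons at its image. No answer is correct for both, so
\begin{equation}
P_n+P_{n+1}\ge[1-o(1)]\int_{\mathcal G}\min(\rho,\rho\circ\Psi).
\end{equation}
To compare the two densities, we change one coordinate at a time and express each difference as the integral of a derivative. Since $x^*-x$ and $y^*$ do not depend on $x$, integrating over $x$ first gives
\[
\int_{\mathcal G}|\rho\circ\Psi-\rho|\le\Delta\|\partial_x\rho\|_1+2\Delta\|\partial_y\rho\|_1 .
\]
By Eq.~\eqref{eq:score}, this is at most $C/(\eps^2n^{3/2})\le CM^{-3/2}$. Hence $P_n+P_{n+1}\ge1-CM^{-3/2}-o(1)>2\delta$ for large $M$, and $N_2\le n$.

For one tag, take $n=\lceil M/\eps\rceil$ and $y^*=y$. Then $|x^*-x|\le C/(nh)$, and the same argument gives $P_n+P_{n+1}\ge1-C/M-o(1)$.

\emph{Upper bounds from tagging noise.} For $K=1,2$, it remains to treat the case in which $\eta^{-2/3}$ is the smaller term. Take $n=\lceil M\eta^{-2/3}\rceil$, so that again $h\Lambda\to0$ and $\beta\to0$. By (b), with probability $1-o(1)$ an additional photon shifts each tag by at most $C\tau n^{-3/2}$. This changes the Gaussian distribution of the measured tags by at most $C/(\eta n^{3/2})\le CM^{-3/2}$ in total variation. Again $P_n+P_{n+1}>2\delta$ for large $M$.

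\emph{Upper bound for the complete waveform.} Take $n=\lceil\eps^{-2}\rceil$, so that $h\ge1$. With probability $1-o(1)$, a fixed positive fraction of the photons has $\xi_j\le0$. For $s\ge0$, and until $u$ reaches $u_d$, Eq.~\eqref{eq:system} then gives $du/ds\ge cs-\Gamma e^{u_d}$. The wire is therefore blind after a time $s_*$ that does not depend on $n$. Since $f>0$, some photon has $\xi_j>s_*$ with probability $1-o(1)$. Thus $Q_n\to1$. By Eq.~\eqref{eq:optimal}, one of $P_{n-1},P_n,P_{n+1}$ is at least $[1-o(1)]/(1+\sqrt2)>0.4$. Hence $N_\infty\le n$.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

We have shown that, in the lumped electrothermal model, three time tags count the resistive domains in a single nanowire regardless of how they formed before the first threshold. When the spread of formation times is the limiting factor, this raises the resolvable photon number from order $(\tau/\sigma)^{4/3}$, the limit of two-tag readouts such as that of Ref.~\cite{sauer}, to order $(\tau/\sigma)^2$ up to logarithms. With thresholds beyond the detection cutoff, three noiseless tags come within a factor of $1+\sqrt2$ in error, and within one photon in range, of any analysis of the complete waveform.

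These are statements about a model, and we claim no new experimental record. The gain in scaling requires $\eta\ll\eps^2$, that is, $\sigma\gg\sqrt{\sigma_e\tau}$. It is thus relevant for extended wave packets and slow, low-noise detectors. For the tagger jitter of $1.3$~ps quoted in Ref.~\cite{sauer}, Eq.~\eqref{eq:weights} gives a spread of $0.16$ photons at $n=5$ if $\tau=1$~ns, but $0.54$ photons if $\tau=0.3$~ns. Amplifier noise adds to this. For sub-picosecond pulses on a fast, fully recovered detector, we expect triggered readouts to remain preferable.

The merging of domains imposes a further limit \cite{sidorova}. For uniform absorption along a wire of length $\ell$, two domains of lengths $\ell_i$ and $\ell_j$ touch with probability at most $(\ell_i+\ell_j)/\ell$. For given formation times, summing over pairs bounds the probability of a merger before $t_3$ by $(n-1)R(t_3)/R_N$, where $R_N$ is the normal resistance of the whole wire. This term must be added to the error of the three-tag readout.

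The model also omits parasitic capacitance, signal propagation along the wire, AC coupling, and thermal memory. Measured rise times can scale more weakly than $n^{-1/2}$ \cite{kong,sidorova}. Theorems~\ref{thm:exact} and \ref{thm:optimal} tolerate such deviations if the growth rate is a function of $I$ and $R$ that increases strictly with $n$, whereas Theorem~\ref{thm:scaling} is proved for Eq.~\eqref{eq:model}. The central prediction can be tested with one detector and three tagger channels. As the wave packet is stretched or the repetition rate is raised, the clusters in the $(D_1,D_2)$ plane should spread along fixed curves, one for each photon number, which never cross.

\end{document}
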